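\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{$\R$-free groups, the Hawaiian earring, and analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the countable groups acting freely on $\R$-trees form a complete
analytic, hence non-Borel, set, even among groups that are locally free and
freely indecomposable. This settles negatively the problem of extending to
countable groups Rips' answer to a question of J. W. Morgan: these groups are
not the free products of the members of any Borel class, and they are not
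determined by countably many forbidden subgroups. For a subgroup $\Lambda$ of
$\R$, the countable groups acting freely on $\Lambda$-trees form a Borel set
only when $\Lambda$ is cyclic. For uncountable groups Morgan's question depends
on the axioms of set theory. For example, the least cardinality of a subgroup of
the Hawaiian earring group with no free action on an $\R$-tree is the bounding
number $\mathfrak{b}$.

MSC Classification: 20E08; 20F65, 03E15, 03E75, 57M07
\end{abstract}

\keywords{$\R$-tree, $\R$-free group, locally free group, Hawaiian earring,
complete analytic set}
\maketitle

\section{Introduction and Main Results}

An $\R$\textit{-tree} is a geodesic metric space in which no circle embeds, and
a group is $\R$\textit{-free} if it admits a free isometric action on such a
space. A group is \textit{locally free} if all its finitely generated subgroups
are free, and \textit{freely indecomposable} if it is not a free product of two
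nontrivial groups. The normal subgroups of the free group $F_\infty$ of
countably infinite rank form a closed subset $\mathcal{G}$ of the Cantor set
$2^{F_\infty}$. Identifying $N$ with $F_\infty/N$, we call $\mathcal{G}$ the
\textit{space of countable groups}, and we regard a class of countable groups as
an isomorphism-invariant subset of $\mathcal{G}$. Any property that can be
expressed with quantifiers over group elements and countable conjunctions and
disjunctions defines a Borel set. A set is \textit{analytic} if it is a
continuous image of a Borel subset of a Polish space, and \textit{coanalytic} if
its complement is analytic.

A \textit{tree on} $\N$ is a set $\Theta$ of finite sequences of natural numbers
that is closed under taking initial segments. It is \textit{ill-founded} if it
has a \textit{branch}, i.e. an infinite sequence whose finite initial segments
all lie in $\Theta$. In the compact space of trees on $\N$, the ill-founded ones
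form an analytic set that is not coanalytic. An analytic set is
\textit{complete} if the set of ill-founded trees is its pre-image under a
continuous map (see \cite[Section 27]{K}).

\begin{theorem}
\label{main} There is a continuous map $\Theta\mapsto G_\Theta$ from the trees on
$\N$ to $\mathcal{G}$ such that every $G_\Theta$ is locally free and freely
indecomposable, and $G_\Theta$ is $\R$-free if and only if $\Theta$ is
ill-founded. The countable $\R$-free groups form a complete analytic set.
\end{theorem}

Morgan asked which groups are $\R$-free, and specifically whether they are all
free products of surface groups and subgroups of $\R$ (\cite{Mo}; see
\cite[Questions 9 and 32]{BP}). Rips proved that this is so for finitely
generated groups (\cite{GLP}, \cite{BF}). Dunwoody \cite{Dun} and Zastrow
\cite{Za} found infinitely generated counterexamples. Berestovski\u\i\ and Plaut
\cite{BP} showed that such examples occur naturally: for every length space $X$,
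the non-backtracking rectifiable loops form a locally free group $\Gamma(X)$,
which acts freely on the covering $\R$-tree of $X$. Further constructions appear
in \cite{CM}. All of this leaves open the possibility that Morgan's list of
factors merely has to be enlarged, or that the $\R$-free groups are those that
avoid certain obstructions. Theorem \ref{main} excludes both possibilities. The
criterion that a group carries a suitable Lyndon length function is analytic,
and no criterion of lower complexity exists.

\begin{corollary}
\label{no} The following statements hold.
\begin{enumerate}
\item There is no Borel, or even coanalytic, class $\mathcal{B}$ such that the
countable $\R$-free groups are exactly the countable free products of members of
$\mathcal{B}$.

\item There is no countable, or even analytic, set
$\mathcal{F}\subset\mathcal{G}$ such that a countable group is $\R$-free exactly
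when no member of $\mathcal{F}$ embeds in it.

\item Some countable $\R$-free group with solvable word problem has no free
action on an $\R$-tree whose translation length function is computable, or even
hyperarithmetic.
\end{enumerate}
\end{corollary}

Next, let $\Lambda$ be a subgroup of $\R$. A group is $\Lambda$\textit{-free} if
it acts freely and without inversions on a $\Lambda$-tree (\cite{Ch}). Such a
group is $\R$-free, and the $\Z$-free groups are the free groups. Let $H$ denote
the Hawaiian earring. Zastrow's group is the subgroup $\Gamma(H)$ of $\pi_1(H)$
obtained by giving the $i$-th circle the length $1/i$ (\cite[Theorem 11]{BP}).
The full difficulty of Morgan's question is already present in the subgroups of
this one group.

\begin{theorem}
\label{earring} There is a continuous map $\Theta\mapsto G'_\Theta$ from the trees
on $\N$ to the countable locally free groups with the following properties. If
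$\Theta$ is ill-founded, then $G'_\Theta$ embeds in Zastrow's group and is
$\Lambda$-free for every dense subgroup $\Lambda$ of $\R$. Otherwise
$G'_\Theta$ is not $\R$-free.
\end{theorem}

\begin{corollary}
\label{lambda} For a subgroup $\Lambda$ of $\R$, the countable $\Lambda$-free
groups form a Borel set if and only if $\Lambda$ is cyclic. If $\Gamma(X)$
contains a copy of Zastrow's group, then the countable groups that embed in
$\Gamma(X)$ do not form a Borel set.
\end{corollary}

By the proof of \cite[Theorem 10]{BP}, the second statement applies to the
Sierpi\'nski carpet, the Menger sponge, and all complete Riemannian manifolds of
dimension at least two.

We turn to uncountable groups. Recall that the \textit{bounding number}
$\mathfrak{b}$ is the least size of a family of functions $\N\to\N$ that no
single function eventually dominates. It equals $\aleph_1$ under the Continuum
Hypothesis, and it is larger if Martin's Axiom holds and the Continuum
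Hypothesis fails (\cite{Bl}).

\begin{theorem}
\label{bounding} The least cardinality of a subgroup of $\pi_1(H)$ that is not
$\R$-free is $\mathfrak{b}$. In particular, the statement that all subgroups of
$\pi_1(H)$ of cardinality $\aleph_1$ are $\R$-free is independent of ZFC.
\end{theorem}

\begin{theorem}
\label{large} Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item Under the axiom of constructibility, there is a locally free group that is
not $\R$-free, although all its subgroups of cardinality at most $\kappa$ are.

\item If $\kappa$ is strongly compact, then a group is $\R$-free whenever all its
subgroups of cardinality less than $\kappa$ are.
\end{enumerate}
\end{theorem}

Thus ZFC, if consistent, does not prove that the $\R$-free groups are determined
by a set of forbidden subgroups of any size, while a strongly compact cardinal
provides such a set.

The main tool is Proposition \ref{gadget}. Given a sequence $(h_n)$ in a group
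$A$, it produces a larger group in all of whose free actions the translation
lengths of the $h_n$ tend to zero. Conversely, every free action of $A$ in which
the $h_n$ move a basepoint by rapidly decreasing distances extends to a free
action of the larger group. In this way convergence can be imposed by algebra
alone. We use it to build an iterated limit along $\Theta$, which forces a
certain element to have a fixed point unless $\Theta$ has a branch.

Nested systems of equations like the one used here go back to Higman \cite{Hi}
and Dudley \cite{Du}. They are basic in Eda's work on $\pi_1(H)$ (\cite{E}) and
in the examples of \cite{Dun}. Completeness theorems of the present kind are
known for the isomorphism and decomposability problems for torsion-free abelian
groups (\cite{DM}, \cite{Ri}). The set-theoretic arguments for Theorem
\ref{large} are adapted from the theory of almost free groups (\cite{EM}).

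Our construction uses infinitely many independent generators at once, and it
does not settle the following case.

\begin{question}
Is $\R$-freeness a Borel condition on ascending unions of free groups of bounded
finite rank?
\end{question}

\section{Short elements}

For an isometry $g$ of an $\R$-tree $T$ we write $|g|_x=d(x,gx)$. The minimum
$\ell(g)$ of this function is the \textit{translation length} of $g$, and it is
attained on a closed subtree $M_g$. If $\ell(g)>0$, then $M_g$ is a line, the
\textit{axis} of $g$. We will use the following standard facts (\cite[Section
1]{CuM}, \cite[Chapter 3]{Ch}).

\begin{enumerate}
\item[(a)] $|g|_x=\ell(g)+2d(x,M_g)$ and $\ell(g)=\max\{0,|g^2|_x-|g|_x\}$.

\item[(b)] If $M_g\cap M_h=\emptyset$, then
$\ell(gh)=\ell(g)+\ell(h)+2d(M_g,M_h)$.

\item[(c)] If $M_g\cap M_h$ is a segment of length
$\Delta<\min\{\ell(g),\ell(h)\}$, then $\ell(gh)\geq\ell(g)+\ell(h)-2\Delta$.

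\item[(d)] If the axes of $g$ and $h$ share a segment longer than
$\ell(g)+\ell(h)$, then their commutator fixes an arc.
\end{enumerate}

An action has \textit{trivial arc stabilizers} if only the identity fixes a
nondegenerate arc pointwise. Free actions have this property, and so does the
action of a free product on its Bass-Serre tree. In such an action a nontrivial
element fixes at most one point. Hence $M_{g^k}=M_g$ when $g$ has infinite order
and $k\neq0$, and by (d),
\begin{equation}
\operatorname{diam}(M_g\cap M_h)\leq\ell(g)+\ell(h)\qquad\text{whenever }gh\neq hg.
\label{overlap}
\end{equation}
A free action extends to a free action on the completion of $T$, which is again
an $\R$-tree.

\begin{lemma}
\label{double} In an action with trivial arc stabilizers, if $g$ and $z$ freely
generate a free subgroup, then
\begin{equation*}
\ell(g^3z^2g^3z^{-2})\geq2\max\{\ell(g),\ell(z)\}.
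\end{equation*}
\end{lemma}

\begin{proof}
Put $h=z^2gz^{-2}$, so that the element in question is $g^3h^3$ and
$M_h=z^2M_g$. Suppose first that $\ell(z)>\ell(g)$. By (\ref{overlap}), the
projection of $M_g$ to the axis of $z$ has diameter at most $\ell(g)+\ell(z)$.
The projection of $M_h$ is its translate by $2\ell(z)$. So
$d(M_g,M_h)\geq\ell(z)-\ell(g)>0$, and (b) gives
$\ell(g^3h^3)\geq4\ell(g)+2\ell(z)$.

Now suppose that $\ell(z)\leq\ell(g)$; we may assume $\ell(g)>0$. Since $g$ and
$h$ do not commute, their axes are disjoint or meet in a segment of length at
most $2\ell(g)$. Applying (b) or (c) to $g^3$ and $h^3$, we get
$\ell(g^3h^3)\geq6\ell(g)-4\ell(g)$.
\end{proof}

The next lemma converts information about translation lengths into convergence
at a basepoint. For a finite set $S$ of isometries let
\begin{equation*}
\|S\|=\max\{\ell(g),\ \ell(gh):g,h\in S\}.
\end{equation*}

\begin{lemma}
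\label{pin} Let a group act with trivial arc stabilizers on a complete $\R$-tree.
Let $(b_n)$ be a sequence in the group such that $b_n$ and $b_{n+1}$ never
commute and $\|\{b_n,b_{n+1},b_{n+2}\}\|=O(2^{-n})$. Then there is a point $o$
with $|b_n|_o=O(2^{-n})$. Moreover, for any sequence $(c_n)$ in the group,
$|c_n|_o\to0$ if and only if $\|\{c_n,b_n,b_{n+1}\}\|\to0$.
\end{lemma}

\begin{proof}
We begin with two observations. First, every finite set $S$ has a point that all
its elements move by at most $2\|S\|$. Indeed, by (b) the closed
$\|S\|/4$-neighborhoods of the subtrees $M_g$, $g\in S$, meet pairwise. So they
have a common point, and (a) applies.

Second, suppose non-commuting elements $g,h$ both move each of two points $x,x'$
by at most $\delta$. Then $d(x,x')\leq3\delta$. Indeed, $M_g$ and $M_h$ pass
within $\delta/2$ of both points. So if $d(x,x')>\delta$, they share a segment of
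length $d(x,x')-\delta$, and this is at most $2\delta$ by (\ref{overlap}).

Choose $x_n$ for the set $\{b_n,b_{n+1},b_{n+2}\}$ by the first observation. The
second, applied to $b_{n+1}$ and $b_{n+2}$, gives $d(x_n,x_{n+1})=O(2^{-n})$.
Hence $x_n$ converges to a point $o$, with $d(x_n,o)=O(2^{-n})$ and
$|b_n|_o=O(2^{-n})$.

Now suppose $\|\{c_n,b_n,b_{n+1}\}\|\to0$, and choose points $x'_n$ for these
sets by the first observation. The second gives $d(x'_n,o)\to0$, so
$|c_n|_o\to0$. The converse is clear, because $\ell(g)\leq|g|_o$.
\end{proof}

\section{Imposing convergence}

In this section $Y$ is either $\Z$ or $\Q$, written multiplicatively.

\begin{definition}
\label{ext} Let $A$ be a torsion-free group and $h=(h_n)_{n\geq0}$ a sequence of
nontrivial elements of $A$. Let $Y_0,Y_1,\dots$ be copies of $Y$, let
$y_n\in Y_n$ correspond to the number $1$, and put
\begin{equation*}
A'=A\ast Y_0\ast Y_1\ast\cdots,\qquad g_{2n}=y_n,\qquad g_{2n+1}=h_n.
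\end{equation*}
The group $A[h]$ is obtained from $A'$ by adding generators $z_0,z_1,\dots$ and
the relations
\begin{equation}
z_k=g_k^3\,z_{k+1}^2\,g_k^3\,z_{k+1}^{-2}\qquad(k\geq0).  \label{rel}
\end{equation}
\end{definition}

Thus $A[h]$ is the direct limit of the groups $A'\ast\langle z_k\rangle$. The maps
between them are injective, because $A'$ and the infinite cyclic group
$\langle z_{k+1}^2g_k^3z_{k+1}^{-2}\rangle$ generate their free product. Setting
$B_n=A\ast Y_0\ast\cdots\ast Y_{n-1}$, we obtain an ascending union
\begin{equation}
A[h]=\bigcup_nB_n\ast\langle z_{2n}\rangle.  \label{union}
\end{equation}
In particular $A[h]$ is torsion-free, contains $A$, and is locally free if $A$ is.

\begin{lemma}
\label{private} Let $C$ be a group, $c\in C$, and let $\langle y\rangle$ and
$\langle z\rangle$ be infinite cyclic. The homomorphism
$C\ast\langle z\rangle\to C\ast\langle y\rangle$ that fixes $C$ and sends $z$ to
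$y^3cy^3c^{-1}$ is injective. If an element is not conjugate into $C$, then
neither is its image.
\end{lemma}

\begin{proof}
After replacing the generator $z$ by $zc$, we may assume that $z$ is sent to
$v=y^3cy^3$. The normal form of a nonzero power of $v$ begins and ends with
nonzero powers of $y$ of the same sign. So no cancellation occurs, even
cyclically, in the image of a word $z^k$ or $c_1z^{k_1}\cdots c_rz^{k_r}$ with
nontrivial factors. Every element not conjugate into $C$ is conjugate to such a
word.
\end{proof}

\begin{proposition}
\label{gadget} The group $A[h]$ has the following properties.
\begin{enumerate}
\item In every action of $A[h]$ with trivial arc stabilizers,
$\ell(z_n)\leq2^{-n}\ell(z_0)$ and $\ell(h_n)\leq2^{-n}\ell(z_0)$.

\item Suppose that $A$ acts freely on an $\R$-tree $T$, and that
$\sum16^n|h_n|_o<\infty$ for some $o\in T$. Then this action extends to a free
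action of $A[h]$ on an $\R$-tree containing $T$, in which $o$ lies on the axis of
every $y_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The elements $g_k$ and $z_{k+1}$ freely generate a free group. By Lemma
\ref{double}, $\ell(z_k)\geq2\max\{\ell(g_k),\ell(z_{k+1})\}$, and both
inequalities follow.

(2) Let $Y_n$ act on a line by translations, with $\ell(y_n)=32^{-n}$. Gluing
copies of these lines and of $T$ along the orbits of their basepoints gives the
usual free action of the free product $A'$ on an $\R$-tree $T'\supset T$. Here
$|g|_o$ is the sum of the displacements of the syllables of $g$. This sum equals
$\ell(g)$ when $g$ is cyclically reduced with at least two syllables.

Let $\rho_N:A'\ast\langle z_N\rangle\to A'$ be the retraction that kills $z_N$.
For $k\leq N$, Formula (\ref{rel}) gives
\begin{equation*}
|\rho_N(z_k)|_o\leq6\sum_{j\geq k}4^{j-k}|g_j|_o<\infty.
\end{equation*}
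So for each $g\in A[h]$ the element $\rho_N(g)$ is defined for large $N$, and
$|\rho_N(g)|_o$ is bounded. Fix a non-principal ultrafilter $\omega$ on $\N$. The
sequences $(\rho_N(g))_N$ then define an action of $A[h]$ on the ultralimit of
the constant sequence $(T',o)$. This ultralimit is an $\R$-tree containing $T'$,
and the action extends that of $A'$. By (a),
\begin{equation*}
\ell(g)=\lim_\omega\ell(\rho_N(g)).
\end{equation*}

It remains to prove that $\ell(g)>0$ for $g\neq1$. By (\ref{union}),
$g\in B_n\ast\langle z_{2n}\rangle$ for some $n$. If $g$ is conjugate into $B_n$,
there is nothing to prove. Otherwise write $A'=C\ast Y_n$, where $C\supset B_n$
is the product of all the other factors. Let $N>2n$. All $g_j$ with $j>2n$ lie in
$C$, and hence
\begin{equation*}
\rho_N(z_{2n})=y_n^3cy_n^3c^{-1},\qquad\text{where }c=\rho_N(z_{2n+1})^2\in C.
\end{equation*}
By Lemma \ref{private}, $\rho_N(g)$ is an element of $C\ast\langle y_n\rangle$
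that is not conjugate into $C$. Its cyclically reduced form therefore has a
syllable that is a nonzero integer power of $y_n$. So
$\ell(\rho_N(g))\geq32^{-n}$ for every $N>2n$, and $\ell(g)\geq32^{-n}$.
\end{proof}

We will mostly use the construction in the following form. Let $S_0,S_1,\dots$ be
subsets of $A$, each having at most three elements, one of them nontrivial. List
the nontrivial elements among the $g$ and $gg'$ with $g,g'\in S_0$, then do the
same for $S_1$, and so on. Call the resulting sequence $h$. We say that $A[h]$ is
obtained from $A$ by \textit{shrinking} the sets $S_n$. The terms coming from
$S_n$ have indices between $n$ and $12n+11$. So Proposition \ref{gadget} yields:

\begin{enumerate}
\item[(S1)] In every action of $A[h]$ with trivial arc stabilizers,
$\|S_n\|=O(2^{-n})$.

\item[(S2)] A free action of $A$ with $\max_{g\in S_n}|g|_o=O(2^{-n^2})$ extends
to a free action of $A[h]$ in which $o$ lies on the axis of every $y_n$.
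\end{enumerate}

\section{Freely indecomposable groups}

From now on $s$ ranges over all finite sequences of natural numbers,
$\emptyset$ is the empty sequence, and $sn$ is $s$ followed by $n$. For a tree
$\Theta$ on $\N$, let $\Theta^+$ be the tree of all sequences that are
coordinatewise greater than or equal to a member of $\Theta$ of the same length.
Whether $s\in\Theta^+$ depends on only finitely many sequences being in $\Theta$
or not. Put $\varepsilon_s=1$ if $s$ is an initial segment of a branch of
$\Theta^+$, and $\varepsilon_s=0$ otherwise.

\begin{lemma}
\label{eps} The tree $\Theta$ is ill-founded if and only if
$\varepsilon_\emptyset=1$. If $s\notin\Theta^+$, then $\varepsilon_s=0$. For every
$s$, we have $\varepsilon_{sn}=\varepsilon_s$ for all large $n$.
\end{lemma}

\begin{proof}
A branch of $\Theta$ is a branch of $\Theta^+$. Conversely, the members of
$\Theta$ lying coordinatewise below a branch of $\Theta^+$ form an infinite,
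finitely branching tree, which has a branch by K\"onig's Lemma. The second
statement is trivial. The third holds because increasing one coordinate of a
branch of $\Theta^+$ gives another branch.
\end{proof}

The proofs of Theorems \ref{main} and \ref{earring} follow a common plan. We
choose a locally free group $A_0$ and elements $r_{s,n}\in A_0$. We let $A$ be the
free product of $A_0$ and the free group on symbols $a_s$, and we choose a
sequence $(b_n)$ in $A$ whose consecutive terms do not commute. None of this
depends on $\Theta$. Then we put
\begin{equation*}
c_{s,n}=
\begin{cases}
a_s^{-1}a_{sn} & \text{if }s\in\Theta^+, \\
a_s^{-1}r_{s,n} & \text{if }s\notin\Theta^+,
\end{cases}
\end{equation*}
and we shrink, one after another, the following sequences of sets:

\begin{enumerate}
\item[(I)] the sets $\{b_n,b_{n+1},b_{n+2}\}$;

\item[(II)] for each $s$, the sets $\{c_{s,n},b_n,b_{n+1}\}$.
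\end{enumerate}

Suppose the resulting group acts freely on a complete $\R$-tree. By (S1) and
Lemma \ref{pin} there is a point $o$ such that
\begin{equation}
|b_n|_o=O(2^{-n})\qquad\text{and}\qquad\lim_n|c_{s,n}|_o=0\ \text{ for every }s.
\label{conv}
\end{equation}

\begin{lemma}
\label{branch} In this situation, suppose that the limits $p_s=\lim_nr_{s,n}o$
exist, that $p_\emptyset=o$, and that $\lim_np_{sn}=p_s$ for every $s$. Then
$\Theta$ is ill-founded.
\end{lemma}

\begin{proof}
Let $D=\{s:a_so\neq p_s\}$. Since the action is free, $\emptyset\in D$. If
$s\notin\Theta^+$, then (\ref{conv}) says that $r_{s,n}o\to a_so$, so $s\notin D$.
If $s\in D$, then $s\in\Theta^+$, and (\ref{conv}) says that $a_{sn}o\to a_so$.
Since $p_{sn}\to p_s\neq a_so$, some $sn$ lies in $D$. Starting from $\emptyset$
we obtain a branch of $\Theta^+$, and Lemma \ref{eps} applies.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{main}]
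Let $A_0=\{t^q:q\in\Q\}$ be a copy of $\Q$, and put $e_n=2^{-n^2}$. Assign
distinct odd primes $\pi(s)$ to the nonempty sequences $s$. Starting with
$\theta_\emptyset=0$, choose real numbers $\theta_s$ such that
\begin{equation*}
\theta_{sn}\in\Q+\sqrt{\pi(sn)},\qquad|\theta_{sn}-\theta_s|\leq e_n.
\end{equation*}
Let $r_{s,n}=t^q$ for a rational number $q$ with $|q-\theta_s|\leq e_n$. Let
$b_n=t^{e_n}$ for even $n$, and $b_n=a_\emptyset^{-1}t^{e_n}a_\emptyset$ for odd
$n$. Using $Y=\Q$, we shrink the sequences (I) and (II), and also

\begin{enumerate}
\item[(III)] the sets $\{y^{e_n},b_n,b_{n+1}\}$, for each $y$ that is either one of
the elements $a_s^{-1}ta_s$ or one of the elements $y_k$ introduced by a shrinking
operation of any of the three types.
\end{enumerate}

These countably many operations can be arranged in one list, independent of
$\Theta$, in which each operation of type (III) comes after the introduction of
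its element $y$. Performing them in order gives groups
$A=G^0\subset G^1\subset\cdots$, and we let $G_\Theta$ be their union. It is
countable and locally free.

The names of the generators do not depend on $\Theta$. A given word in them lies
in some $G^k$, and the presentation of $G^k$ depends on the membership in $\Theta$
of only finitely many sequences. So the map $\Theta\mapsto G_\Theta$ is
continuous.

Suppose that $G_\Theta$ acts freely on an $\R$-tree, which we may take to be
complete, and let $o$ satisfy (\ref{conv}). The nontrivial elements of $A_0$ have
a common axis, along which $t^q$ translates by $q\ell(t)$. Since $|b_n|_o\to0$, the
point $o$ lies on this axis. Hence $p_s$ exists and is the point of the axis at
signed distance $\theta_s\ell(t)$ from $o$. By Lemma \ref{branch}, $\Theta$ is
ill-founded.

Conversely, suppose that $\Theta$ is ill-founded, and put
$x_s=\theta_s+\varepsilon_s\sqrt2$. Since $\varepsilon_\emptyset=1$, the numbers
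$x_s$ are irrational and pairwise distinct modulo $\Q$. We first construct an
action of $A$. The quotient of $A\times\R$ by $(gt^q,x)\sim(g,x+q)$ is a disjoint
union of lines, one for each coset of $A_0$. For each $g\in A$, glue the point
$(g,0)$ and all the points $(ga_s^{-1},x_s)$ together into a single point $o_g$.
The pattern of these gluings is a tree. Indeed, it is the Bass-Serre tree of $A$,
viewed as a graph of groups with two vertex groups $A_0$ and $\{1\}$ and trivial
edge groups. So the result is an $\R$-tree with an action of $A$.

On each line the gluing points are distinct, because $0$ and the $x_s$ are
distinct modulo $\Q$. Therefore the points $o_g$ are pairwise distinct, and so
they have trivial stabilizers. Every other point lies on just one line, on which
the stabilizer of that line acts freely. Thus $A$ acts freely.

Let $o=o_1$. Then $a_so$ is the point $x_s$ of the line $\{1\}\times\R$, the axis
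of $t$. Hence $t^{e_n}$ and all the elements $a_s^{-1}t^{e_n}a_s$ move $o$ by
exactly $e_n$. By Lemma \ref{eps}, for each $s$ we have $|c_{s,n}|_o\leq e_n$ for
all large $n$, whether or not $s\in\Theta^+$. So (S2) extends the action from
$G^k$ to $G^{k+1}$ for every $k$. For an operation of type (III) attached to a new
element $y$, we use here that $o$ lies on the axis of $y$, so that
$|y^{e_n}|_o=e_n\ell(y)$. The group $G_\Theta$ acts freely on the ascending union
of the resulting $\R$-trees.

Next we show that $G_\Theta$ is freely indecomposable. Let it act without
inversions on a simplicial tree with edges of length $1$ and trivial edge
stabilizers. We must find a fixed vertex. Let $o$ be given by (S1) and Lemma
\ref{pin}. For large $n$, the element $b_n$ fixes a vertex at distance
$|b_n|_o/2$ from $o$. So $o$ is a vertex, and every element $g$ with $|g|_o<1$
fixes $o$.

It follows that $t^{e_n}$ fixes $o$ for large even $n$. Likewise, for each $y$ in
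(III), $y^{e_n}$ fixes $o$ for large $n$. Recall that a nontrivial element has at
most one fixed point. Hence $A_0$ and all the adjoined copies of $\Q$ fix $o$. Also
$t$ fixes $a_so$, and so $a_so=o$. Thus $G^0$ fixes $o$.

Assume that $G^k$ fixes $o$, and consider the relations (\ref{rel}) defining
$G^{k+1}$. All the $g_n$ fix $o$. By Proposition \ref{gadget}, $\ell(z_n)=0$ for
large $n$. But $z_n$ is the product of two elements whose unique fixed points are
$o$ and $z_{n+1}^2o$. By (b) these points coincide, so $z_n$ fixes $o$ for large
$n$. By (\ref{rel}), all the $z_n$ fix $o$. By induction, $G_\Theta$ fixes $o$.

Finally, a group is $\R$-free if and only if it has a real Lyndon length function
$L$ with $L(g^2)>L(g)$ for all $g\neq1$ (\cite{Ch}). The pairs
$(N,L)\in\mathcal{G}\times\R^{F_\infty}$ such that $L$ induces a function of this
kind on $F_\infty/N$ form a Borel set. Its projection is the set of $\R$-free
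groups, which is therefore analytic. By what we have proved, it is complete.\end{proof}

\begin{proof}[Proof of Corollary \protect\ref{no}]
(1) Since $G_\Theta$ is freely indecomposable, it would be $\R$-free exactly when
it belongs to $\mathcal{B}$. The ill-founded trees would then form a coanalytic
set.

(2) The groups in which some member of $\mathcal{F}$ embeds form an analytic set.
So the $\R$-free groups would form a coanalytic set.

(3) By a theorem of Kleene, there is a recursive ill-founded tree $\Theta$ with no
hyperarithmetic branch (see \cite{Sa}). All the choices in the construction of
$G_\Theta$ can be made recursively. Then (\ref{union}) and the normal form in free
products solve the word problem in $G^k$, uniformly in $k$, and hence in
$G_\Theta$. Consider a free action of $G_\Theta$, with translation length function
$\ell$, and let $D$ be as in the proof of Lemma \ref{branch}. By Lemma \ref{pin},
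$s\notin D$ if and only if $\|\{a_s^{-1}r_{s,n},b_n,b_{n+1}\}\|\to0$. So $D$ is
arithmetic in $\ell$. The same is then true of a branch of $\Theta^+$, and of the
leftmost branch of $\Theta$ lying below it. Therefore $\ell$ is not
hyperarithmetic.
\end{proof}

\section{The Hawaiian earring}

We recall the combinatorial description of $\pi_1(H)$ from \cite{E} and
\cite{CC}. A \textit{word} in a countable alphabet $I$ is a linearly ordered
family of letters and their inverses in which each letter occurs only finitely
often. Two words are equivalent if, for every finite $J\subset I$, they give the
same element of the free group $F(J)$ when all other letters are deleted. The
equivalence classes form a group $E(I)$ under concatenation. For infinite $I$ it
is isomorphic to $\pi_1(H)$, with one letter for each circle. For finite
$J\subset I$,
\begin{equation}
E(I)=E(I\setminus J)\ast F(J).  \label{split}
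\end{equation}

Each $g\in E(I)$ is represented by a unique reduced word, which spells out its
non-backtracking loop. Let $m_i(g)$ be the number of occurrences of the letter $i$
and its inverse in this word. Give the circles of $H$ positive lengths
$\lambda_i\to0$. Then the elements for which
\begin{equation*}
L_\lambda(g)=\sum_im_i(g)\lambda_i
\end{equation*}
is finite form the group $\Gamma(H)$ for that metric. By \cite[Theorems 1 and
11]{BP}, this group acts freely on an $\R$-tree, with Lyndon function
$L_\lambda$, and it embeds in Zastrow's group.

\begin{proposition}
\label{weights} Every countable subgroup $G$ of $\pi_1(H)$ embeds in Zastrow's
group and is $\Lambda$-free for every dense subgroup $\Lambda$ of $\R$.
\end{proposition}

\begin{proof}
Take $I=\N$ and enumerate $G$ as $g_0,g_1,\dots$. For the lengths
\begin{equation*}
\lambda^0_i=2^{-i}\Bigl(1+\sum_{k\leq i}m_i(g_k)\Bigr)^{-1},
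\end{equation*}
every element of $G$ has finite length. This proves the first statement.

Countable subgroups of $\Z^{\N}$ are free abelian (\cite{Sp}). Let
$v_1,v_2,\dots$ be a basis of the subgroup generated by the sequences
$(m_i(g))_i$, $g\in G$. These integer vectors are linearly independent over $\Q$,
hence over $\R$. So for each $k$ there is a finitely supported real vector that is
orthogonal to $v_1,\dots,v_{k-1}$ but not to $v_k$. Since $2\Lambda$ is dense, we
can add a small multiple of it to $\lambda^{k-1}$ to obtain $\lambda^k$ with
\begin{equation*}
\langle v_k,\lambda^k\rangle\in2\Lambda,\qquad
|\lambda^k_i-\lambda^{k-1}_i|\leq2^{-k-1}\lambda^0_i\quad\text{for all }i.
\end{equation*}
The coordinatewise limit $\lambda$ satisfies
$\lambda^0/2\leq\lambda\leq3\lambda^0/2$. By dominated convergence,
$\langle v_k,\lambda\rangle=\langle v_k,\lambda^k\rangle$ for every $k$. Hence
$L_\lambda(G)\subset2\Lambda$, and all Gromov products of elements of $G$ lie in
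$\Lambda$. Also $L_\lambda(g^2)>L_\lambda(g)$ for $g\neq1$. A group with such a
Lyndon function is $\Lambda$-free (\cite{Ch}).
\end{proof}

Call a sequence $(g_k)$ in $E(I)$ \textit{null} if each letter occurs in only
finitely many of the corresponding reduced words. For a null sequence, the system
(\ref{rel}) has a solution in $E(I)$. To obtain $z_k$, expand the right side of
(\ref{rel}), then expand the occurrences of $z_{k+1}^{\pm1}$ in the same way, and
continue indefinitely. This produces a linearly ordered family with
$6\cdot4^{j-k}$ factors $g_j^{\pm1}$ for each $j\geq k$. Their concatenation is a
word, and it involves only letters from the $g_j$ with $j\geq k$.

\begin{lemma}
\label{embed} Let $A\subset E(I)$ be a subgroup, $h$ a null sequence of nontrivial
elements of $A$, and $Y=\Z$. Then the inclusion of $A$ extends to an embedding of
$A[h]$ in $E(I')$, where $I'$ is $I$ together with new letters $y_0,y_1,\dots$.
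\end{lemma}

\begin{proof}
The sequence $(g_k)$ of Definition \ref{ext} is null in $E(I')$, so the above
solution defines a homomorphism $A[h]\to E(I')$. By (\ref{split}), it embeds
$B_n$ in $C=E(I'\setminus\{y_n\})$, and $E(I')=C\ast\langle y_n\rangle$. The image
of $z_{2n+1}$ lies in $C$. By Lemma \ref{private}, the homomorphism is injective
on $B_n\ast\langle z_{2n}\rangle$. Now apply (\ref{union}).
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{earring}]
Let $A_0$ be the free group with basis $b_0,b_1,\dots$. Choose pairwise disjoint
infinite sets $Z_s\subset\N$, and define
\begin{equation*}
X_\emptyset=\emptyset,\qquad
X_{sn}=\{k\in X_s:k<n\}\cup\{k\in Z_{sn}:k\geq n\}.
\end{equation*}
For nonempty $s$, the set $X_s$ differs from $Z_s$ by a finite set. Let $r_{s,n}$
be the product of the $b_k$ with $k\in X_s$ and $k<n$, in increasing order. Let
$G'_\Theta$ be obtained from $A$ by shrinking the sequences (I) and (II), with
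$Y=\Z$. As before, it is locally free and depends continuously on $\Theta$.

Suppose that $G'_\Theta$ acts freely on a complete $\R$-tree, and let $o$ satisfy
(\ref{conv}). Then $\delta_n=\sum_{k\geq n}|b_k|_o$ tends to zero. So
$p_s=\lim_nr_{s,n}o$ exists, and $d(p_s,r_{s,n}o)\leq\delta_n$ for all $s$ and $n$.
Clearly $p_\emptyset=o$. Since $X_{sn}$ and $X_s$ agree below $n$, we have
$d(p_{sn},p_s)\leq2\delta_n$. By Lemma \ref{branch}, $\Theta$ is ill-founded.

Conversely, suppose that $\Theta$ is ill-founded. Let $I$ consist of the $b_k$ and
one more letter $\xi$. Let $w_s\in E(I)$ be the product of all the $b_k$ with
$k\in X_s$, in increasing order. Map $A$ to $E(I)$ by
\begin{equation*}
b_k\mapsto b_k,\qquad a_s\mapsto\xi^{\varepsilon_s}w_s.
\end{equation*}
In particular $a_\emptyset\mapsto\xi$.

This map is injective. To see this, consider $a_\emptyset$, finitely many $b_k$,
and finitely many $a_s$ with $s$ nonempty. For each of these $s$, choose a letter
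$u_s$ of $w_s$ that occurs in the image of none of the other chosen generators. By
(\ref{split}), $E(I)$ is the free product of a group $C$ and the free group on the
$u_s$. Here $C$ contains $\xi$ and the chosen $b_k$, and $a_s$ is sent into
$Cu_sC$. Hence the images of the chosen generators freely generate a free group.

By Lemma \ref{eps}, for each $s$ and all large $n$ the image of $c_{s,n}$ is
$w_s^{-1}w_{sn}$ or $w_s^{-1}r_{s,n}$. In either case it involves only letters
$b_k$ with $k\geq n$. So every sequence $h$ used in the construction of
$G'_\Theta$ is null. Applying Lemma \ref{embed} repeatedly, we embed $G'_\Theta$ in
the group of words in a countable alphabet, that is, in $\pi_1(H)$. Proposition
\ref{weights} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \protect\ref{lambda}]
If $\Lambda$ is cyclic, the countable $\Lambda$-free groups are free and fall into
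countably many isomorphism classes. Each of these is Borel by Scott's theorem (see
\cite[Section 16]{K}). Otherwise $\Lambda$ is dense, and by Theorem \ref{earring}
the group $G'_\Theta$ is $\Lambda$-free exactly when $\Theta$ is ill-founded.
Since $\Gamma(X)$ is $\R$-free, the same argument proves the second statement.
\end{proof}

\section{Uncountable groups}

\begin{proof}[Proof of Theorem \protect\ref{bounding}]
Identify $\pi_1(H)$ with the group of words in the letters $b_0,b_1,\dots$. If a
subgroup $G$ has fewer than $\mathfrak{b}$ elements, some positive function $f$
eventually dominates every sequence $(m_i(g))_i$ with $g\in G$. For
$\lambda_i=2^{-i}/f(i)$, all elements of $G$ have finite length. So $G$ is
$\R$-free.

Now let $\mathcal{U}$ be a family of $\mathfrak{b}$ positive functions $\N\to\N$
that no function eventually dominates. For $f\in\mathcal{U}$, let $(z^f_k)$ be the
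solution of (\ref{rel}) constructed above for the null sequence
$g_k=b_k^{f(k)}$. The element $z^f_{k+1}$ does not involve $b_k$. It is
nontrivial, since deleting all letters except $b_{k+1}$ turns it into
$g_{k+1}^6$. By (\ref{split}), $g_k$ and $z^f_{k+1}$ freely generate a free group.

Let $G$ be generated by all the $b_k$ and $z^f_k$. It has at most $\mathfrak{b}$
elements. In a free action of $G$, Lemma \ref{double} would give
\begin{equation*}
f(k)\,\ell(b_k)\leq2^{-k}\ell(z^f_0)\qquad\text{for all }k\text{ and }f.
\end{equation*}
Then the function $k\mapsto\lceil1/\ell(b_k)\rceil$ would eventually dominate every
$f\in\mathcal{U}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{large}]
(1) Let $\mu=\kappa^+$. By results of Jensen (\cite{J}; see also \cite{EM}), the
axiom of constructibility provides a non-reflecting stationary set $S\subset\mu$
of ordinals of cofinality $\omega$ for which $\diamondsuit(S)$ holds. Consequently
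there are increasing sequences $(\eta_\delta(n))_n$ converging to $\delta$, for
$\delta\in S$, such that:

\begin{enumerate}
\item[(i)] every unbounded subset of $\mu$ contains all the terms of some
$\eta_\delta$;

\item[(ii)] for each $\beta<\mu$, the sequences $\eta_\delta$ with $\delta<\beta$
can be made pairwise disjoint by deleting finitely many terms from each.
\end{enumerate}

For (i), choose $\eta_\delta$ inside the $\diamondsuit$-set at $\delta$ whenever
that set is unbounded in $\delta$. Statement (ii) follows by induction on
$\beta$. At successor stages, one uses that any two of the sequences have finite
intersection. At limit stages, one cuts $\beta$ into intervals by a closed
unbounded set that misses $S$.

Let $A$ be the free group on generators $u_\alpha$, $\alpha<\mu$. For each
$\delta\in S$ in increasing order, apply Definition \ref{ext} with
$h_n=u_{\eta_\delta(n)}$, taking unions at limit stages. Let $G_\beta$ be the group
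obtained after all $\delta<\beta$ have been treated. The group $G=G_\mu$ is locally
free.

If $G$ acted freely on an $\R$-tree, then for some $k$ the set
$\{\alpha:\ell(u_\alpha)>1/k\}$ would be unbounded in $\mu$. By (i), this
contradicts Proposition \ref{gadget}(1).

On the other hand, a subgroup of cardinality at most $\kappa$ lies in some
$G_\beta$ with $\beta<\mu$. By (ii), we can assign positive lengths to the
generators $u_\alpha$ so that, for every $\delta<\beta$ in $S$, the generator
$u_{\eta_\delta(n)}$ has length $32^{-n}$ for all large $n$. The group $A$ acts
freely on its Cayley tree with these edge lengths. By Proposition \ref{gadget}(2)
and transfinite induction, this action extends to a free action of $G_\beta$.

(2) Suppose that all subgroups of $G$ of cardinality less than $\kappa$ are
$\R$-free. For each subset $P\subset G$ of cardinality less than $\kappa$, choose
the Lyndon function $L_P$ of a free action of $\langle P\rangle$. Strong
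compactness gives a $\kappa$-complete ultrafilter on the set of these subsets such
that each $g\in G$ belongs to almost every $P$. Since $\kappa>2^{\aleph_0}$, the
real number $L_P(g)$ has the same value $L(g)$ for almost every $P$. The axioms
for a Lyndon function and the inequality $L(g^2)>L(g)$ each involve only finitely
many elements, so they pass from the $L_P$ to $L$. Hence $G$ is $\R$-free.
\end{proof}

\end{document}
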